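\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\W}{\mathbb{W}_1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Qb}{\overline{\mathcal{Q}}}

\begin{document}
\title[Sharp small inertia limit of the stochastic Cucker--Smale equation]{The sharp rate in the small inertia limit of the distribution-dependent stochastic Cucker--Smale equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

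\begin{abstract}
We study the small inertia limit of the McKean--Vlasov stochastic Cucker--Smale equation with full velocity alignment. Huang, Lv and Wang proved weak convergence conditionally on uniqueness for the limiting equation, and obtained the strong rate $\e^{1/5}$ for a $\mathcal C_b^{1,1}$ communication weight and a bounded Lipschitz force. We assume only that the weight is bounded and Lipschitz and that the force is Lipschitz, and we prove that the limiting equation is strongly well posed and that the positions converge strongly. Under one further condition, which holds in particular for bounded forces, the $L^1$ error has exact order $\sqrt\e$ at each positive time and exact order $\sqrt{\e\log(1/\e)}$ in the supremum norm. In the latter case we identify the limit of the normalized error. The proof combines a Fisher information estimate, uniform in $\e$ and valid for singular initial laws, with an averaging lemma based on time reversal.
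\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When friction dominates inertia, the velocity of a randomly forced particle equilibrates before its position has moved appreciably, and the position is close to the solution of a first-order SDE. This reduction is the Smoluchowski--Kramers approximation. If the friction depends on the position, the reduced equation contains a noise-induced drift involving the gradient of the friction; see Hottovy et al.\ \cite{HMVW}. For smooth coefficients and mass $\e$, the error at a fixed time is of order $\e^{1/2}$, and Birrell and Wehr \cite{BW} constructed approximations of higher order. For friction of class $\mathcal C_b^{2+\beta}$, Li et al.\ \cite{LXYZ} recently split the error into a slow part and a velocity correction, and proved a central limit theorem at fixed times. Xie and Yang \cite{XY} considered irregular coefficients, and Blassel \cite{Bl} gave a proof by hypocoercivity for equilibrium dynamics. In these works the coefficients do not depend on the law of the solution.

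For distribution-dependent equations, Son, Le and Duong \cite{SLD} obtained rates when the velocity is attracted to its mean with a constant weight, and Shi et al.\ \cite{SWLW} treated state-dependent friction. Liu, Jiang and Wang \cite{LJW} let the friction depend on the position and on its law, and bounded the mean square of the uniform error by $C\e^{1/2}$.

In the flocking model of Cucker and Smale \cite{CS}, each individual aligns its velocity with those of the others through a communication weight $\phi$, so that the friction is a nonlocal operator. Without noise, Carrillo and Choi \cite{CC} established the small inertia limit for bounded Lipschitz weights. With noise of intensity $\sigma>0$ and an interaction potential $K$, the mean-field equation for the position $X^\e$ and the scaled velocity $Y^\e=\e^{1/2}\dot X^\e$ is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\dd X_t^\e={}&\e^{-1/2}Y_t^\e\,\dd t,\\
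\dd Y_t^\e={}&\e^{-1}\Big[-Y_t^\e+\int_{\R^{2d}}\phi(X_t^\e-x')(y'-Y_t^\e)\,q_t^\e(\dd x',\dd y')\Big]\dd t\\
&-\e^{-1/2}G_{\rho_t^\e}(X_t^\e)\,\dd t+\e^{-1/2}\sigma\,\dd B_t,
\end{aligned}
\right.
\end{equation}
where $q_t^\e=\Law(X_t^\e,Y_t^\e)$, $\rho_t^\e=\Law(X_t^\e)$ and $G_\rho=\nabla K*\rho$. Huang, Lv and Wang \cite{HLW} identified its limit. Put
\begin{gather*}
\lambda_\rho=1+\phi*\rho,\qquad R_\rho=\lambda_\rho^{-1},\qquad J_\rho=\tfrac{\sigma^2}{2}R_\rho,\qquad P_\rho h=R_\rho\,\phi*(h\rho),\\
A_\rho=\lambda_\rho(I-P_\rho),\qquad \mathfrak H_\rho=R_\rho\,\nabla\phi*(R_\rho J_\rho\rho)+R_\rho^2J_\rho\,\nabla\phi*\rho .
\end{gather*}
The noise-induced drift is $\Qb_\rho=-(I-P_\rho)^{-1}\mathfrak H_\rho$, and the limiting equation reads
\begin{equation}\label{eq:limit}
\dd X_t=b_{\rho_t}(X_t)\,\dd t+\sigma R_{\rho_t}(X_t)\,\dd B_t,\qquad \rho_t=\Law(X_t),\qquad b_\rho=-A_\rho^{-1}G_\rho+\Qb_\rho .
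\end{equation}
For $\phi\in\mathcal C_b^1$ and Lipschitz $\nabla K$, \cite[Theorem 2.1]{HLW} gives convergence in law, assuming that \eqref{eq:limit} has a unique weak solution. For $\phi\in\mathcal C_b^{1,1}$ and bounded Lipschitz $\nabla K$, \cite[Theorem 2.2]{HLW} bounds $\E\sup_{t\le T}|X_t^\e-X_t|$ at the rate $\e^{1/5}$. The rate becomes $\e^{1/4}$ if the initial data have eighth moments. We know of no better result for \eqref{eq:system} with a non-constant weight.

The present paper improves both theorems. Its contributions are the following.
\begin{description}
\item[(1)] For bounded Lipschitz $\phi$ and Lipschitz $\nabla K$, we prove that \eqref{eq:limit} is strongly well posed and that $X^\e$ converges strongly. The uniqueness hypothesis of \cite{HLW} is therefore unnecessary, and the weight needs no more regularity than in the deterministic theory \cite{CC}.

\item[(2)] We replace the rate $\e^{1/5}$ by $\sqrt{\e\log(1/\e)}$, and by $\sqrt\e$ at fixed times. The weight is still only Lipschitz, fourth moments suffice for bounded forces, and many unbounded forces are allowed. Both rates are optimal, and we compute the exact limit of the normalized uniform error.

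\item[(3)] The usual Poisson corrector needs second derivatives of the friction, which are not available here, and the blocking argument of \cite{HLW} loses powers of $\e$. We use the dissipation of a free energy instead. For constant friction, this way of obtaining local equilibrium appears in Duong et al.\ \cite{DLPS}. Our initial entropy may be infinite, and we recover a bound uniform in $\e$ by an argument in the spirit of Nash \cite{Na}. The averaging lemma then follows from the time reversal of the driving noise \cite{Fo,Pa} and the forward-backward martingale idea of Lyons and Zheng \cite{LZ}.

\item[(4)] We keep the global position correction of \cite{HLW}, but build it from the limiting law and add one term to it. The added term cancels the part of $\Qb_\rho$ that is not Lipschitz in $\rho$ for the Wasserstein distance. For uniqueness we follow the relative entropy approach of Bogachev, R\"ockner and Shaposhnikov \cite{BRS}.
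\end{description}

Section \ref{sec:results} contains the hypotheses and the main theorems. Section \ref{sec:estimates} treats the correction and the uniform estimates, and Section \ref{sec:SK} proves the theorems. Two appendices collect estimates on the coefficients and on Ornstein--Uhlenbeck processes. The positive constants $c,C$ may depend on $d,\sigma,T,\phi,K$, on the bound \eqref{eq:initial} and on the law of $X_0$. They depend on $\e$ only when a subscript says so.

\section{Preliminaries and main results}\label{sec:results}

Fix $T>0$ and a filtered probability space carrying a $d$-dimensional Brownian motion $B$. We take $0<\e\le1$ and set
$$
\delta=\sqrt\e,\qquad L_\e=\sqrt{\log(e/\e)} .
$$
For $p<\infty$, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For a process $f$ we write $f_t^*=\sup_{s\le t}|f_s|$, and for a function $h$ we write $\|h\|_{\BL}=\|h\|_\infty+\mathrm{Lip}(h)$. The $1$-Wasserstein distance is $\W$. Measures are identified with their densities, $H(\mu)=\int\mu\log\mu$ is the entropy, and $H(\nu|\mu)$ is the relative entropy. We put $\nabla\phi=0$ where $\phi$ is not differentiable.

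The initial data of \eqref{eq:system} and \eqref{eq:limit} are $\mathcal F_0$-measurable and always satisfy
\begin{equation}\label{eq:initial}
\sup_{0<\e\le1}\E\big[|X_0^\e|^4+|Y_0^\e|^4\big]+\E|X_0|^4<\infty .
\end{equation}
They need not have densities. The initial error is $\Delta_\e=\|X_0^\e-X_0\|_2$. Solutions are understood to be continuous and adapted, with first moments bounded on $[0,T]$. We use the following hypotheses.
\begin{description}
\item[(H1)] $\phi$ is even, nonnegative, bounded and Lipschitz.
\item[(H2)] $\nabla K$ is Lipschitz.
\item[(H3)] At least one of the following holds: (a) $\nabla K$ is bounded; (b) $\sup_x|x||\nabla\phi(x)|<\infty$; (c) $\E e^{a|X_0|}<\infty$ for every $a>0$.
\end{description}
Hypotheses \textbf{(H1)} and \textbf{(H2)} are in force throughout. Under them \eqref{eq:system} has a solution, as recalled in Section \ref{sec:correction}, and $(X^\e,Y^\e)$ denotes any solution.

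\begin{theorem}\label{thm:limit}
Assume \textup{\textbf{(H1)}--\textbf{(H2)}}. Equation \eqref{eq:limit} has a strong solution $X$, which is unique pathwise and in law. If $\Delta_\e\to0$, then $\E\sup_{t\le T}|X_t^\e-X_t|\to0$. If only $\rho_0^\e\Rightarrow\rho_0$, then $\Law(X^\e)\Rightarrow\Law(X)$ on $\mathcal C([0,T];\R^d)$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Assume \textup{\textbf{(H1)}--\textbf{(H3)}}. For all $0<\e\le1$,
\begin{align}
\E\Big[\sup_{t\le T}|X_t^\e-X_t|\Big]&\le C\big(\Delta_\e+\sqrt{\e\log(e/\e)}\big),\label{eq:rate-sup}\\
\sup_{t\le T}\E|X_t^\e-X_t|&\le C(\Delta_\e+\sqrt\e),\label{eq:rate-fixed}\\
\E\Big[\sup_{t\le T}\big|X_t^\e+\sqrt\e\,R_{\rho_t}(X_t^\e)Y_t^\e-X_t\big|\Big]&\le C(\Delta_\e+\sqrt\e).\label{eq:rate-corrected}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume \textup{\textbf{(H1)}--\textbf{(H2)}}. Then $\E|X_t^\e-X_t|\ge c\sqrt\e$ whenever $\e\le t\le T$. If also \textup{\textbf{(H3)}} holds and $\Delta_\e=o\big(\sqrt{\e\log(1/\e)}\big)$, then, as $\e\to0$,
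\begin{equation}\label{eq:exact}
\frac{\sup_{t\le T}|X_t^\e-X_t|}{\sqrt{\e\log(1/\e)}}\longrightarrow\sigma\max_{t\le T}\big(1+\phi*\rho_t(X_t)\big)^{-3/2}\qquad\text{in }L^1(\Omega).
\end{equation}
\end{theorem}

\begin{remark}
The assumptions of \cite[Theorem 2.2]{HLW} imply \textbf{(H1)}, \textbf{(H2)} and \textbf{(H3)}(a). Case (b) allows a quadratic potential together with any of the weights $(1+|x|^2)^{-a}$, $(1+|x|)^{-a}$, $e^{-|x|}$ or $(1-|x|)_+$, where $a>0$. The last three are not of class $\mathcal C^1$. We do not claim a rate when all three alternatives in \textbf{(H3)} fail.
\end{remark}

\section{The global correction and uniform estimates}\label{sec:estimates}

Section \ref{sec:correction} derives the equation of the corrected position. Section \ref{sec:moments} gives the moment bounds. Section \ref{sec:entropy} proves the main a priori estimate, Proposition \ref{prop:Fisher}.

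Until the end of Section \ref{sec:comparison}, we write $\zeta_t=(X_t,Y_t)$ for $(X_t^\e,Y_t^\e)$ and $q_t$ for its law. The symbols $\lambda_t^\e,J_t^\e,G_t^\e$ denote the coefficients associated with $\rho_t^\e$. An independent copy of $(X,Y,B)$ carries a tilde, and $\tE$ integrates over this copy. When arguments are omitted, functions are evaluated at $X_t$ or $\zeta_t$, and kernels at $(X_t,\tilde X_t)$.

\subsection{The global correction}\label{sec:correction}

Set $k_t(x)=\E[\phi(x-X_t)Y_t]$ and $\mathcal A_t(x,y)=\lambda_t^\e(x)y-k_t(x)$. Then \eqref{eq:system} becomes
\begin{equation}\label{eq:linear}
\dd X_t=\delta^{-1}Y_t\,\dd t,\qquad \dd Y_t=\beta_t(\zeta_t)\,\dd t+\sigma\delta^{-1}\dd B_t,\qquad \beta_t=-\e^{-1}\mathcal A_t-\delta^{-1}G_t^\e .
\end{equation}
Once the law is frozen, the coefficients are locally Lipschitz with linear growth. Hence $\zeta$ is the unique strong solution of \eqref{eq:linear}, it is Markov, and $\E(\zeta_T^*)^4<\infty$. By Girsanov's theorem its transition probabilities are absolutely continuous with respect to those for $\beta=0$, which are nondegenerate Gaussian. So $q_t$ has a density for $t>0$. In particular $\lambda_t^\e,k_t,G_t^\e$ are of class $\mathcal C^1$ for $t>0$, because their gradients are convolutions of a bounded function with an integrable one.

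To see that \eqref{eq:system} has a solution, replace $y'-Y_t^\e$ by its projection on the ball of radius $n$. This gives McKean--Vlasov equations with Lipschitz coefficients and with linear growth uniform in $n$. Their solutions are tight and have bounded fourth moments, so any limit in law is a weak solution. Freezing its law and solving \eqref{eq:linear} gives a solution on the original space.

We use the kernel $\kappa_\rho$ of Lemma \ref{lem:kernel}. It is bounded and Lipschitz uniformly in $\rho$, and satisfies
\begin{gather}
A_\rho^{-1}h=R_\rho h+\int\kappa_\rho(\cdot,x')h(x')\rho(\dd x'),\label{eq:inverse}\\
\lambda_\rho(x')\kappa_\rho(x,x')=R_\rho(x)\phi(x-x')+\int\kappa_\rho(x,z)\phi(z-x')\rho(\dd z).\label{eq:resolvent}
\end{gather}
Let $\nu_t$ be probability measures with finite first moments, and let $\psi_t$ be scalar functions. Suppose that, for some $v\in L^1(0,T)$ and all $s\le t$,
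\begin{equation}\label{eq:speed}
\|\psi_t\|_{\BL}\le C,\qquad \W(\nu_s,\nu_t)+\|\psi_t-\psi_s\|_\infty\le\int_s^tv(r)\,\dd r .
\end{equation}
Write $R_t,J_t,G_t,\kappa_t,b_t$ for the coefficients associated with $\nu_t$. Define
\begin{equation}\label{eq:Z}
\hat R_t=R_t+\psi_t,\qquad \Xi_t=\hat R_t(X_t)Y_t+\tE[\kappa_t(X_t,\tilde X_t)\tilde Y_t],\qquad Z_t=X_t+\delta\,\Xi_t .
\end{equation}
The choice $\nu=\rho^\e$, $\psi=0$ gives the corrected position of \cite{HLW}.

\begin{lemma}\label{lem:Z}
We have
$$
\dd Z_t=(\delta^{-1}\mathcal D_t+\mathcal Q_t-F_t+\mathcal E_t)\,\dd t+\sigma\hat R_t\,\dd B_t,
$$
where $|\mathcal E_t|\le C\delta v(t)(|Y_t|+\E|Y_t|)$ and
\begin{align*}
\mathcal D_t&=(1-\hat R_t\lambda_t^\e)Y_t+\psi_tk_t+\tE[\Gamma_t\tilde Y_t],\\
\mathcal Q_t&=(Y_t\cdot\nabla\hat R_t)Y_t+\tE\big[(Y_t\cdot\nabla_x\kappa_t+\tilde Y_t\cdot\nabla_{x'}\kappa_t)\tilde Y_t\big],\\
F_t&=\hat R_tG_t^\e+\tE[\kappa_tG_t^\e(\tilde X_t)],\\
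\Gamma_t(x,x')&=\int\big[\kappa_t(x,z)-\kappa_t(x,x')\big]\phi(z-x')\,(\rho_t^\e-\nu_t)(\dd z).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:speed} and Lemma \ref{lem:kernel}, the path $t\mapsto\kappa_t(X_t,\tilde X_t)$ is absolutely continuous. For $t>0$ the pair $(X_t,\tilde X_t)$ has a density, so $\kappa_t$ is almost surely differentiable there. Splitting an increment into its space and time parts gives, for almost every $t$,
$$
\frac{\dd}{\dd t}\kappa_t(X_t,\tilde X_t)=\delta^{-1}(Y_t\cdot\nabla_x\kappa_t+\tilde Y_t\cdot\nabla_{x'}\kappa_t)+O(v(t)).
$$
The same reasoning applies to $\hat R_t(X_t)$. Now apply the product rule in \eqref{eq:Z}. The integral against $\tilde B$ vanishes under $\tE$. We obtain the stated terms $\mathcal Q_t,F_t,\mathcal E_t$, and the coefficient of $\delta^{-1}$ is
$$
Y_t-\hat R_t(\lambda_t^\e Y_t-k_t)-\tE\big[\kappa_t\big(\lambda_t^\e(\tilde X_t)\tilde Y_t-k_t(\tilde X_t)\big)\big].
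$$
Insert the definition of $k_t$ in $R_tk_t$ and in $k_t(\tilde X_t)$. The result has the form of $\mathcal D_t$, with the kernel
$$
R_t(x)\phi(x-x')-\lambda_t^\e(x')\kappa_t(x,x')+\int\kappa_t(x,z)\phi(z-x')\rho_t^\e(\dd z).
$$
By \eqref{eq:resolvent} for $\nu_t$, this kernel equals $\Gamma_t$.
\end{proof}

\subsection{Moment estimates}\label{sec:moments}

Let $N$ solve
\begin{equation}\label{eq:N}
\dd N_t=-\e^{-1}\Lambda_t^\e N_t\,\dd t+\sigma\delta^{-1}\dd B_t,\qquad N_0=0,\qquad \Lambda_t^\e=\lambda_t^\e(X_t).
\end{equation}
The bounds on $\E|Y_t|^4$ and on $X$ below are obtained as in \cite{HLW}.

\begin{proposition}\label{prop:moments}
We have
$$
\sup_{t\le T}\|Y_t\|_4+\|(Y-N)_T^*\|_2+\|X_T^*\|_2\le C,\qquad \|Y_T^*\|_2\le CL_\e .
$$
\end{proposition}

\begin{proof}
Let $m(t)=\E|Y_t|^4$. Since $\phi$ is even, the contribution of the alignment to $m'$ is
$$
-2\e^{-1}\E\tE\big[\phi(X_t-\tilde X_t)(|Y_t|^2Y_t-|\tilde Y_t|^2\tilde Y_t)\cdot(Y_t-\tilde Y_t)\big]\le0 .
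$$
It\^o's formula and Young's inequality therefore give $m'\le\e^{-1}(C-m)+C\e\,\E|X_t|^4$. Moreover
\begin{equation}\label{eq:crude}
\delta X_t^*\le|X_0^\e|+\int_0^t|Y_s|\,\dd s .
\end{equation}
Hence $\e m'\le-m+C+C\int_0^tm$. This yields $m(t)\le C+C\int_0^tm$, so $m\le C$.

Since $\Lambda^\e\ge1$, variation of constants gives
$$
(Y-N)_T^*\le|Y_0^\e|+\sup_t\|k_t\|_\infty+\delta\sup_t|G_t^\e(X_t)|.
$$
The right-hand side is bounded in $L^2$ by \eqref{eq:crude}. Lemma \ref{lem:OU} then gives the bound on $Y_T^*$.

Finally, apply Lemma \ref{lem:Z} with $\nu=\rho^\e$, $\psi=0$ and $v=C/\delta$. Then $\mathcal D=0$ and $|\Xi_t|\le C(1+|Y_t|)$, and the drift of $Z$ is bounded by $C(1+|Y_t|^2+|Z_t|+\E|Z_t|)$. The inequalities of Doob and Gronwall give $\|Z_T^*\|_2\le C$. Thus $\|X_T^*\|_2\le C+C\delta L_\e\le C$.
\end{proof}

\subsection{Entropy and Fisher information}\label{sec:entropy}

Statements about $[2\e,T]$ are void if $T\le2\e$. Let $\mathsf n_\delta$ be the density of $\mathcal N(0,\e I_d)$, and fix a smooth probability density $\omega$ supported in $(1,2)$. For $t\in[2\e,T]$ define
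$$
p_t=\int\e^{-1}\omega\Big(\frac{t-s}{\e}\Big)\,\rho_s^\e*\mathsf n_\delta\,\dd s .
$$
The first lemma controls the entropy in phase space by that of this smoothed position law.

\begin{lemma}\label{lem:smoothing}
For $t\in[2\e,T]$, we have $-C\le H(q_t)\le H(p_t)+C$ and $H(p_t)\le d\log(1/\delta)$.
\end{lemma}

\begin{proof}
The lower bound follows from the bound on second moments, and the last inequality from $p_t\le\delta^{-d}$.

Let $\pi$ be the conditional density of $\zeta_t$ given $\mathcal F_{t-\e}$. The corresponding Gaussian density $\pi^0$ for $\beta=0$ is bounded by $C\delta^{-d}$. By Girsanov's theorem and Proposition \ref{prop:moments},
$$
\E H(\pi|\pi^0)\le\frac{\e}{2\sigma^2}\int_{t-\e}^t\E|\beta_s(\zeta_s)|^2\,\dd s\le C.
$$
Hence $\E\log\pi(\zeta_t)\le C+d\log(1/\delta)$.

Take a time $\tau$ with density $\e^{-1}\omega((t-\cdot)/\e)$ and a standard Gaussian vector $\xi$, independent of each other and of everything else. Then $\hat X=X_\tau+\delta\xi$ has density $p_t$, and $\E|\hat X-X_t|^2\le C\e$. Therefore
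$$
-\E\log\mathsf n_\delta(\hat X-X_t)\le C-d\log(1/\delta).
$$
Since $\tau\le t-\e$, conditioning on $\mathcal F_{t-\e}$, $\tau$ and $\xi$ gives
$$
\E\bigg[\frac{q_t(\zeta_t)\,\mathsf n_\delta(\hat X-X_t)}{\pi(\zeta_t)\,p_t(\hat X)}\bigg]\le\int q_t(x,y)\,\mathsf n_\delta(\hat x-x)\,\dd x\,\dd y\,\dd\hat x=1 .
$$
By Jensen's inequality,
$$
H(q_t)\le H(p_t)+\E\log\pi(\zeta_t)-\E\log\mathsf n_\delta(\hat X-X_t)\le H(p_t)+C.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:identity}
The score $\Theta_t=(\nabla_yq_t/q_t)(\zeta_t)$ is defined for almost every $t\in[2\e,T]$, and $\int_{2\e}^T\|\Theta_t\|_2^2\,\dd t<\infty$. The function $H(q_t)$ is absolutely continuous on $[2\e,T]$, with
\begin{equation}\label{eq:entropy}
\frac{\dd}{\dd t}H(q_t)=\E[\beta_t\cdot\Theta_t]-\frac{\sigma^2}{2\e}\|\Theta_t\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Here $\e$ is fixed. Let $\xi_1,\xi_2$ be independent of each other and of $\zeta$, with density $\eta(x)=c\exp(-\sqrt{1+|x|^2})$. For $0<h<1$ let $q_t^h$ be the density of $\zeta_t^h=\zeta_t+(h\xi_1,h^2\xi_2)$. Since $|\nabla\eta|+|\nabla^2\eta|\le C\eta$, the function $\log q_t^h$ has linear growth and bounded first and second derivatives, and $|\nabla_x\log q_t^h|\le C/h$. We may thus differentiate $H(q_t^h)$ by It\^o's formula and integrate by parts. With $\Theta_t^h=\nabla_y\log q_t^h(\zeta_t^h)$, this gives
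$$
\frac{\dd}{\dd t}H(q_t^h)=\delta^{-1}\E[Y_t\cdot\nabla_x\log q_t^h(\zeta_t^h)]+\E[\beta_t(\zeta_t)\cdot\Theta_t^h]-\frac{\sigma^2}{2\e}\|\Theta_t^h\|_2^2 .
$$
The first expectation vanishes if $Y_t$ is replaced by $Y_t+h^2\xi_2$, so it is $O(h)$. Also $H(q_{2\e}^h)\le H(q_{2\e})<\infty$ and $H(q_T^h)\ge-C$. Hence $\int_{2\e}^T\|\Theta_t^h\|_2^2\,\dd t\le C_\e$. Letting $h\to0$, we obtain
$$
\Big|\int_{2\e}^T\E[\nabla_y\varphi(t,\zeta_t)]\,\dd t\Big|^2\le C_\e\int_{2\e}^T\E|\varphi(t,\zeta_t)|^2\,\dd t\qquad\text{for }\varphi\in\mathcal C_c^\infty .
$$
The Riesz theorem gives the first assertion.

It follows that $\Theta_t^h=\E[\Theta_t\mid\zeta_t^h]$. Approximating $\Theta_t$ by bounded continuous functions of $\zeta_t$ shows that $\Theta_t^h\to\Theta_t$ in $L^2$, and $\|\Theta_t^h\|_2\le\|\Theta_t\|_2$. Finally, $H(q_t^h)\to H(q_t)$ by convexity and lower semicontinuity. We can therefore pass to the limit in the integrated identity.
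\end{proof}

We measure the distance to local equilibrium by
$$
S_t=\Theta_t+\frac{Y_t}{J_t^\e(X_t)},\qquad
\ell_\e(t)=\begin{cases}\delta^{-1},&t<2\e,\\ 1+\delta^{-1}\|S_t\|_2,&t\ge2\e.\end{cases}
$$
For a polynomial $Q$ of degree at most two, integration by parts in $y$ gives
\begin{equation}\label{eq:Stein}
\E\big[Q(Y_t)Y_t-J_t^\e\nabla Q(Y_t)\mid X_t\big]=J_t^\e\,\E[Q(Y_t)S_t\mid X_t].
\end{equation}
This is justified by a cutoff, since $Q(Y_t)$ and $S_t$ belong to $L^2$. Write $u_t(X_t)=\E[Y_t\mid X_t]$, so that $k_t=\phi*(u_t\rho_t^\e)$. Taking $Q$ of degree zero and one, we obtain for almost every $t\in[0,T]$
\begin{equation}\label{eq:local}
\|u_t(X_t)\|_2+\|k_t\|_\infty+\big\|\E[Y_t\otimes Y_t\mid X_t]-J_t^\e I_d\big\|_1\le C\delta\,\ell_\e(t).
\end{equation}
For $t<2\e$ this is just the moment bound.

\begin{lemma}\label{lem:dissipation}
The free energy $\mathscr F(t)=H(q_t)+\sigma^{-2}\E[Y_t\cdot\mathcal A_t]$ is absolutely continuous on $[2\e,T]$, and
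$$
|\mathscr F(t)-H(q_t)|\le C,\qquad \mathscr F'(t)\le-c\,\ell_\e(t)^2+C .
$$
\end{lemma}

\begin{proof}
We omit the index $t$. By symmetry,
$$
\E[Y\cdot\mathcal A]=\E|Y|^2+\tfrac12\E\tE[\phi(X-\tilde X)|Y-\tilde Y|^2],
$$
which is bounded. By It\^o's formula its derivative is $2\E[\beta\cdot\mathcal A]+\sigma^2\e^{-1}d\,\E\lambda^\e+\delta^{-1}\mathcal T$, where
$$
\mathcal T=\tfrac12\E\tE\big[\nabla\phi(X-\tilde X)\cdot(Y-\tilde Y)\,|Y-\tilde Y|^2\big].
$$
We have $d\,\E\lambda^\e=\E[\mathrm{div}_y\mathcal A]=-\E[\Theta\cdot\mathcal A]$. Put $\hat S=\Theta+2\sigma^{-2}\mathcal A=S-2\sigma^{-2}k$. Together with \eqref{eq:entropy}, these identities give
\begin{equation}\label{eq:free}
\mathscr F'=-\frac{\sigma^2}{2\e}\|\hat S\|_2^2-\delta^{-1}\E[G^\e\cdot\hat S]+\frac{\mathcal T}{\sigma^2\delta}.
\end{equation}

Since $\E[\Theta\mid X]=0$, we have $\E[\hat S\mid X]=2\sigma^{-2}A_{\rho^\e}u$. Moreover
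$$
\E[u\cdot A_{\rho^\e}u]=\|u(X)\|_2^2+\tfrac12\E\tE\big[\phi(X-\tilde X)|u(X)-u(\tilde X)|^2\big]\ge\|u(X)\|_2^2 .
$$
Hence $\|k\|_\infty\le C\|u(X)\|_2\le C\|\hat S\|_2$. By \eqref{eq:Stein}, also $\|k\|_\infty\le C\|S\|_2$. So $\|S\|_2$ and $\|\hat S\|_2$ are comparable.

By \eqref{eq:Stein} again, the conditional moments of $Y$ given $X$ of degrees one and three have $L^1$ norm at most $C\|S\|_2$. Each monomial in $\mathcal T$ has odd degree in one of $Y,\tilde Y$ and degree at most two in the other. As $Y$ and $\tilde Y$ are conditionally independent given $(X,\tilde X)$, we get $|\mathcal T|\le C\|S\|_2$. Thus \eqref{eq:free} gives $\mathscr F'\le-c\e^{-1}\|S\|_2^2+C\delta^{-1}\|S\|_2$, and Young's inequality concludes the proof.
\end{proof}

The momentum equation turns regularity in velocity into regularity in position.

\begin{lemma}\label{lem:momentum}
For $f\in\mathcal C_b^1(\R^d)$, the function $M_f(t)=\E[f(X_t)Y_t/J_t^\e(X_t)]$ is absolutely continuous. For almost every $t\in[0,T]$, we have $|M_f(t)|\le C\delta\ell_\e(t)\|f\|_\infty$ and
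\begin{equation}\label{eq:momentum}
\big|\E\nabla f(X_t)-\delta M_f'(t)\big|\le C\ell_\e(t)\big(\|f(X_t)\|_2+\delta\|\nabla f\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
The path $t\mapsto1/J_t^\e(X_t)=2\sigma^{-2}\lambda_t^\e(X_t)$ has derivative bounded by $C\delta^{-1}(1+|Y_t|)$. Hence
$$
\delta M_f'=\E\Big[\frac{(Y_t\otimes Y_t)\nabla f}{J_t^\e}\Big]-\delta^{-1}\E\Big[\frac{f\,(\lambda_t^\e u_t-k_t)}{J_t^\e}\Big]+O\Big(\E\big[|f|(1+|G_t^\e|+|Y_t|^2)\big]\Big).
$$
Both bounds now follow from \eqref{eq:local} and Proposition \ref{prop:moments}.
\end{proof}

\begin{proposition}\label{prop:Fisher}
We have $\displaystyle\sup_{0<\e\le1}\int_0^T\sqrt t\;\ell_\e(t)^2\,\dd t\le C$.
\end{proposition}

\begin{proof}
For $t\ge2\e$ put $\bar\ell(t)=\e^{-1}\int_{t-2\e}^{t-\e}\ell_\e(s)\,\dd s$. Let $f\in\mathcal C_c^1$ with $|f|\le1$, and apply Lemma \ref{lem:momentum} to $f*\mathsf n_\delta$, whose gradient is bounded by $C/\delta$. Integrate against $\e^{-1}\omega((t-s)/\e)\,\dd s$, and integrate the term containing $M'$ by parts. This gives $|\int p_t\nabla f|\le C\bar\ell(t)$, that is, $\|\nabla p_t\|_{L^1}\le C\bar\ell(t)$.

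By the inequalities of Jensen and Sobolev, with $d/(d-1)=\infty$ if $d=1$,
$$
H(p_t)\le d\log\|p_t\|_{L^{d/(d-1)}}\le d\log\big(C\|\nabla p_t\|_{L^1}\big).
$$
Lemma \ref{lem:smoothing} therefore yields
$$
-C\le\mathscr F(t)\le C+d\log\bar\ell(t),\qquad \sqrt\e\,\mathscr F(2\e)\le C.
$$

Let $\mathcal I=\int_0^T\sqrt{t+2\e}\,\ell_\e^2\,\dd t$, which is finite by Lemma \ref{lem:identity}. The times $t<2\e$ contribute at most $C$. On $[2\e,T]$ we use Lemma \ref{lem:dissipation} and integrate by parts:
$$
\mathcal I\le C-C\int_{2\e}^T\sqrt t\,\mathscr F'(t)\,\dd t\le C+C\int_{2\e}^Tt^{-1/2}\log\bar\ell(t)\,\dd t .
$$
For every $\theta>0$, we have $2\log\bar\ell\le\theta t\bar\ell^2-\log(\theta t)$. By Jensen's inequality and Fubini's theorem, $\int_{2\e}^T\sqrt t\,\bar\ell^2\,\dd t\le\mathcal I$. Hence $\mathcal I\le C_\theta+C\theta\mathcal I$, and it remains to choose $\theta$ small.
\end{proof}

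\section{Smoluchowski--Kramers approximation}\label{sec:SK}

Section \ref{sec:regular} shows that limit points of $\rho^\e$ have finite Fisher information. Section \ref{sec:averaging} contains the averaging lemma. Section \ref{sec:comparison} compares the position with a diffusion whose measure argument is prescribed. The theorems are proved in Section \ref{sec:proofs}.

\subsection{Regularity of the limiting laws}\label{sec:regular}

We call a curve $(\nu_t)_{t\le T}$ of probability measures \emph{regular} if its second moments are bounded and there is a function $\ell\ge1$ such that
\begin{equation}\label{eq:regular}
\int_0^T\sqrt t\,\ell(t)^2\,\dd t<\infty,\qquad \W(\nu_s,\nu_t)\le\int_s^t\ell(r)\,\dd r,\qquad \int\frac{|\nabla\nu_t|^2}{\nu_t}\le\ell(t)^2 .
\end{equation}
The last condition is required for almost every $t$, and implies $\|\nabla\nu_t\|_{L^1}\le\ell(t)$.

\begin{proposition}\label{prop:regular}
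Every sequence $\e\to0$ has a subsequence along which $\sup_{t\le T}\W(\rho_t^\e,\nu_t)\to0$ for some regular curve $\nu$.
\end{proposition}

\begin{proof}
For smooth Lipschitz $f$ we have $\frac{\dd}{\dd t}\E f(X_t)=\delta^{-1}\E[\nabla f\cdot u_t]$. By \eqref{eq:local} and Proposition \ref{prop:Fisher},
\begin{equation}\label{eq:rho-speed}
\W(\rho_s^\e,\rho_t^\e)\le C\int_s^t\ell_\e(r)\,\dd r\le C|t-s|^{1/4}.
\end{equation}
The second moments are bounded, so the Arzel\`a--Ascoli theorem gives a limit $\nu$. Along a further subsequence, $\ell_\e$ converges weakly in $L^2(\sqrt t\,\dd t)$ to some $\ell\ge1$. Then $\W(\nu_s,\nu_t)\le C\int_s^t\ell$.

Integrate \eqref{eq:momentum} against a nonnegative $\chi\in\mathcal C_c^1(0,T)$. The terms carrying a factor $\delta$ tend to zero, after an integration by parts in the case of $M_f'$. Also $\|f(X_t)\|_2\to\|f\|_{L^2(\nu_t)}$ uniformly in $t$. Since $\chi$ is arbitrary, we obtain for almost every $t$
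$$
\Big|\int\nabla f\,\dd\nu_t\Big|\le C\ell(t)\|f\|_{L^2(\nu_t)} .
$$
This holds simultaneously for a countable dense set of $f\in\mathcal C_c^1$, and hence for all such $f$. By the Riesz theorem, $\nu_t$ has a $W^{1,1}$ density with Fisher information at most $C\ell(t)^2$. Finally, multiply $\ell$ by a constant.
\end{proof}

\subsection{The averaging lemma}\label{sec:averaging}

For a nonnegative function $a$ on $[0,T]$, set
$$
[a]_t=\Big(\int_0^ts^{-1/2}a(s)^2\,\dd s\Big)^{1/2}.
$$
By the Cauchy--Schwarz inequality and Proposition \ref{prop:Fisher},
\begin{equation}\label{eq:bracket}
\Big(\int_0^ta^2\,\dd s\Big)^{1/2}+\int_0^ta\,\ell_\e\,\dd s\le C[a]_t .
\end{equation}
The same holds with the function $\ell$ of \eqref{eq:regular} in place of $\ell_\e$. The next lemma requires no regularity in $t$ or $x$.

\begin{lemma}\label{lem:averaging}
Let $\alpha_t(x)\in\R^d$ and $\gamma_t(x)\in\R$ be bounded Borel functions with $|\alpha_t(x)|+|\gamma_t(x)|\le a(t)$. Put
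\begin{equation}\label{eq:f}
f_t=\big(\alpha_t(X_t)\cdot Y_t+\gamma_t(X_t)\big)Y_t-J_t^\e(X_t)\alpha_t(X_t).
\end{equation}
Then, for every $t\le T$,
$$
\Big\|\sup_{r\le t}\Big|\int_0^rf_s\,\dd s\Big|\Big\|_{4/3}\le C\delta\,[a]_t .
$$
\end{lemma}

\begin{proof}
For $s<2\e$ we have $\|f_s\|_2\le Ca(s)=C\delta a(s)\ell_\e(s)$. For $s\ge2\e$, set $\Phi_s(x,y)=J_s^\e(x)(\alpha_s(x)\cdot y+\gamma_s(x))$. Then
$$
f_s=\Phi_sS_s-(\nabla_y\Phi_s+\Phi_s\Theta_s),\qquad \|\Phi_sS_s\|_{4/3}\le\|\Phi_s\|_4\|S_s\|_2\le C\delta a(s)\ell_\e(s).
$$
By \eqref{eq:bracket}, it suffices to prove for $t>2\e$ that
\begin{equation}\label{eq:LZ}
\Big\|\sup_{2\e\le r\le t}\Big|\int_{2\e}^r(\nabla_y\Phi_s+\Phi_s\Theta_s)\,\dd s\Big|\Big\|_2\le C\delta\Big(\int_{2\e}^t\|\Phi_s\|_2^2\,\dd s\Big)^{1/2}.
\end{equation}

\noindent\textbf{Step 1: Time reversal.}
For $r\in[2\e,T]$ let
$$
\hat B_r=B_r+\frac\sigma\delta\int_{2\e}^r\Theta_s\,\dd s,\qquad \mathcal G_r=\sigma(\zeta_r,\ B_s-B_r:r\le s\le T).
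$$
The completed $\sigma$-fields $\mathcal G_r$ decrease in $r$, because $\zeta$ is a strong solution of \eqref{eq:linear}. The variable $\hat B_T-\hat B_r$ is $\mathcal G_r$-measurable.

Fix $2\e\le r'<r\le T$ and $\varphi\in\mathcal C_c^\infty(\R^{2d})$. Let $V_s(z)$ be the expectation of $\varphi$ at time $r$ for the solution of \eqref{eq:linear} started from $z$ at time $s$. This solution is bounded by $C_\e(1+|z|+B_T^*)$. The drift is $\mathcal C^1$, with Jacobian bounded by $C_\e(1+|y|)$. So the derivative of the flow has moments of all orders, locally uniformly in $z$, and $V_s\in\mathcal C^1$. The Clark--Ocone formula, applied conditionally on $\zeta_{r'}$, gives
$$
\varphi(\zeta_r)=V_{r'}(\zeta_{r'})+\frac\sigma\delta\int_{r'}^r\nabla_yV_s(\zeta_s)\cdot\dd B_s .
$$
The integrand is in $L^2(\dd s\otimes\mathbb P)$ because $\varphi$ is bounded. Integration by parts in $y$ and the Markov property now yield
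$$
\E[(B_r-B_{r'})\varphi(\zeta_r)]=\frac\sigma\delta\int_{r'}^r\E[\nabla_yV_s(\zeta_s)]\,\dd s=-\frac\sigma\delta\int_{r'}^r\E[\Theta_s\,\varphi(\zeta_r)]\,\dd s .
$$
Thus $\E[\hat B_r-\hat B_{r'}\mid\zeta_r]=0$. The increments of $B$ after time $r$ are independent of $\mathcal F_r$, so also $\E[\hat B_r-\hat B_{r'}\mid\mathcal G_r]=0$. By L\'evy's theorem, $s\mapsto\hat B_T-\hat B_{T-s}$ is a $(\mathcal G_{T-s})$-Brownian motion.

\medskip
\noindent\textbf{Step 2: Forward and backward integrals.}
The process $\Phi_s(\zeta_s)$ is adapted to both filtrations. Suppose first that the coefficients of the affine map $y\mapsto\Phi_s(x,y)$ are smooth in $(s,x)$. The backward It\^o integral is the limit of right-point Riemann sums, and the covariation of $\Phi(\zeta)$ with $B$ is $\sigma\delta^{-1}\int\nabla_y\Phi_s\,\dd s$. Hence
$$
\frac\sigma\delta\int_{2\e}^r(\nabla_y\Phi_s+\Phi_s\Theta_s)\,\dd s=\int_{2\e}^r\Phi_s\,\overleftarrow{\dd}\hat B_s-\int_{2\e}^r\Phi_s\,\dd B_s .
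$$
This identity contains no derivative in $s$ or $x$. Since $X_s$ has a density, it extends to bounded Borel coefficients by mollification and dominated convergence. Write the backward integral as $\int_{2\e}^t-\int_r^t$. Doob's inequality in the two time directions gives \eqref{eq:LZ}.
\end{proof}

\subsection{Comparison with the frozen limiting equation}\label{sec:comparison}

Let $\nu$ be a regular curve; constants in this subsection may depend on it. Put $\iota=0$ if \textbf{(H3)}(a) or \textbf{(H3)}(b) holds, and $\iota=1$ otherwise. By Lemma \ref{lem:drift}, $b_t$ has linear growth and, for almost every $t$,
\begin{equation}\label{eq:b-Lip}
|b_t(x)-b_t(x')|\le C(\ell(t)+\iota|x'|)|x-x'|.
\end{equation}
Since $\ell\in L^1(0,T)$, the equation
\begin{equation}\label{eq:frozen}
\dd\bar X_t=b_t(\bar X_t)\,\dd t+\sigma R_t(\bar X_t)\,\dd B_t
\end{equation}
has a pathwise unique strong solution. We start it from the initial datum of \eqref{eq:limit}, so that $\|X_0^\e-\bar X_0\|_2=\Delta_\e$ and $\|\bar X_T^*\|_4\le C$. Define the bounded function
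$$
w_\e(t)=\W(\rho_t^\e,\nu_t)+\sup_{z\in\R^d}\frac1{1+|z|}\Big|\int\kappa_t(z,x)G_t(x)\,(\rho_t^\e-\nu_t)(\dd x)\Big|.
$$

We now choose the additional term in the correction:
\begin{equation}\label{eq:psi}
\mathfrak m_t=J_t^\e\rho_t^\e-J_t\nu_t,\qquad g_t=\phi*(R_t\mathfrak m_t),\qquad \psi_t=R_tg_t/J_t^\e .
\end{equation}
By Kantorovich duality,
\begin{equation}\label{eq:small}
\Big|\int h\,\dd\mathfrak m_t\Big|\le C\|h\|_{\BL}w_\e(t),\qquad \|g_t\|_\infty+\|\psi_t\|_\infty\le Cw_\e(t).
\end{equation}
In the same way, $\|\psi_t-\psi_s\|_\infty\le C\W(\rho_s^\e,\rho_t^\e)+C\W(\nu_s,\nu_t)$, and clearly $\|\psi_t\|_{\BL}\le C$. By \eqref{eq:rho-speed}, condition \eqref{eq:speed} holds with $v=C(\ell+\ell_\e)$. Let $Z$ be the corresponding process \eqref{eq:Z}, and note that $|\Xi_t|\le C(1+|Y_t|)$.

\begin{proposition}\label{prop:comparison}
For every $t\le T$,
$$
\big\|e^{-C\iota\bar X_T^*}(Z-\bar X)_t^*\big\|_{4/3}\le C\big(\Delta_\e+\delta+[w_\e]_t\big).
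$$
\end{proposition}

\begin{proof}
\textbf{Step 1: The drift of $Z$.}
We write $\simeq$ between two quantities whose difference, for almost every $t$, has $L^2(\Omega)$ norm at most $C(\ell(t)+\ell_\e(t))(w_\e(t)+\delta)$. In Lemma \ref{lem:Z} we have $\mathcal E_t\simeq0$.

The functions $\psi_t$, $\Gamma_t$, $1-\hat R_t\lambda_t^\e$, $J_t^\e-J_t$ and $G_t^\e-G_t$ are all bounded by $Cw_\e(t)$. By \eqref{eq:local},
$$
\delta^{-1}\mathcal D_t\simeq\gamma_tY_t,\qquad\text{where}\quad\gamma_t=\delta^{-1}(1-\hat R_t\lambda_t^\e),\quad|\gamma_t|\le C\delta^{-1}w_\e(t).
$$
By the definition of $w_\e$, the moment bounds and \eqref{eq:inverse}, we have $F_t\simeq(A_{\nu_t}^{-1}G_t)(X_t)$. Using \eqref{eq:local} for the independent copy,
$$
\mathcal Q_t\simeq(Y_t\cdot\nabla\hat R_t)Y_t+\int\nabla_{x'}\kappa_t(X_t,x')J_t^\e(x')\rho_t^\e(\dd x').
$$
Next we use the decomposition \eqref{eq:grad-kappa} of $\nabla_{x'}\kappa_t$. Its regular part satisfies $\|\vartheta_{\nu_t}\|_{\BL}\le C\ell(t)$ by Lemma \ref{lem:drift}. Hence \eqref{eq:small} gives
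$$
\int\nabla_{x'}\kappa_t(X_t,x')\,\mathfrak m_t(\dd x')=-R_t\nabla g_t+\int\vartheta_{\nu_t}(X_t,x')\,\mathfrak m_t(\dd x')\simeq-R_t\nabla g_t .
$$
The term $\nabla g_t$ is not controlled by $w_\e$. It is cancelled by the choice \eqref{eq:psi}, since
$$
J_t^\e\nabla\hat R_t=J_t^\e\nabla R_t+R_t\nabla g_t+J_t^\e g_t\nabla(R_t/J_t^\e)\simeq J_t\nabla R_t+R_t\nabla g_t .
$$
Add these relations and use the formula \eqref{eq:Qbar} for $\Qb_{\nu_t}$. We obtain
$$
\delta^{-1}\mathcal D_t+\mathcal Q_t-F_t+\mathcal E_t\simeq b_t(X_t)+f_t,
$$
where $f_t$ is given by \eqref{eq:f} with $\alpha_t=\nabla\hat R_t$ and the above $\gamma_t$.

Define $\mathfrak R$ by
$$
Z_t=\bar X_0+\mathfrak R_t+\int_0^tb_s(X_s)\,\dd s+\sigma\int_0^tR_s(X_s)\,\dd B_s .
$$
Then $\mathfrak R_t$ is the sum of $Z_0-\bar X_0$, of $\sigma\int_0^t\psi_s\,\dd B_s$, of $\int_0^tf_s\,\dd s$, and of the integral of a term $\simeq0$. We apply Doob's inequality, Lemma \ref{lem:averaging} with $a=C(1+w_\e/\delta)$, and \eqref{eq:bracket}. This gives
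\begin{equation}\label{eq:remainder}
\|\mathfrak R_t^*\|_{4/3}\le C\big(\Delta_\e+\delta+[w_\e]_t\big).
\end{equation}

\noindent\textbf{Step 2: Stability.}
Let $U=Z-\mathfrak R-\bar X$. Then $U_0=0$ and $X-\bar X=U+\mathfrak R-\delta\Xi$. Put $\mathsf a_s=C_1(\ell(s)+\iota|\bar X_s|)$ and $\mathcal W_t=\exp(-\int_0^t\mathsf a_s\,\dd s)$. If $C_1$ is large enough, It\^o's formula and \eqref{eq:b-Lip} give
$$
\mathcal W_t|U_t|^2\le\mathcal M_t+\mathcal K_t,\qquad \mathcal K_t=\int_0^t\mathcal W_s\mathsf a_s\big(|\mathfrak R_s|^2+\e|\Xi_s|^2\big)\,\dd s,
$$
where $\mathcal M$ is a continuous local martingale starting from zero. So $\E[\mathcal W_\tau|U_\tau|^2]\le\E\mathcal K_\tau$ for all stopping times $\tau\le T$. Lenglart's inequality \cite[Proposition IV.4.7]{RY} turns this domination into
$$
\E\sup_{s\le t}\big(\mathcal W_s|U_s|^2\big)^{2/3}\le C\,\E\mathcal K_t^{2/3}.
$$
Now $\mathcal K_t\le(\mathfrak R_t^*)^2+\e\int_0^T\mathsf a_s|\Xi_s|^2\,\dd s$, and the last integral has expectation at most $C$. Also $\mathcal W_s^{1/2}\ge ce^{-C\iota\bar X_T^*}$. The proposition follows from \eqref{eq:remainder}.
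\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}

From now on we restore the superscript $\e$, and $X$ denotes the solution of \eqref{eq:limit}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}}]
\textbf{Step 1: Subsequential limits and existence.}
Suppose that $\Delta_\e\to0$. Take a subsequence and a regular curve $\nu$ as in Proposition \ref{prop:regular}, and let $\bar X$ solve \eqref{eq:frozen}. We have
$$
|\kappa_t(z,x)G_t(x)-\kappa_t(z,x')G_t(x')|\le C|x-x'|+C(1+|x'|)\min\{1,|x-x'|\}.
$$
Integrating against an optimal coupling gives $w_\e(t)\le C\W(\rho_t^\e,\nu_t)^{1/2}$, which tends to zero uniformly in $t$. By Proposition \ref{prop:comparison}, $(Z-\bar X)_T^*\to0$ in probability. Also $\delta\|\Xi_T^*\|_2\le C\delta L_\e\to0$. Since $(X^\e-\bar X)_T^*$ is bounded in $L^2$, it tends to zero in $L^1$. In particular $\Law(\bar X_t)=\nu_t$, so $\bar X$ is a strong solution of \eqref{eq:limit}.

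Taking $X_0^\e=X_0$ and $Y_0^\e=0$ shows that \eqref{eq:limit} has a strong solution whose curve of marginals $\nu$ is regular.

\medskip
\noindent\textbf{Step 2: Uniqueness.}
Let $\mu_t$ be the marginals of any weak solution with $\mu_0=\nu_0$. Their second moments are bounded, by linear growth. Put
$$
D_\rho=\tfrac{\sigma^2}{2}R_\rho^2,\qquad \mathscr L_\rho=b_\rho\cdot\nabla+D_\rho\Delta,\qquad \mathfrak d(t)=\sup_{s\le t}\int(1+|x|)\,|\nu_s-\mu_s|(\dd x).
$$
We first claim that
\begin{equation}\label{eq:gain}
\|D_{\nu_t}-D_{\mu_t}\|_\infty\le C\|\phi*(\nu_t-\mu_t)\|_\infty\le C\sqrt t\,\mathfrak d(t).
\end{equation}
Fix $x$ and $t>0$, and let $\varphi$ be a mollification of $\phi(x-\cdot)$ at scale $\sqrt t$. Then $|\varphi-\phi(x-\cdot)|\le C\sqrt t$, $|\nabla\varphi|\le C$ and $|\nabla^2\varphi|\le Ct^{-1/2}$. By Lemmas \ref{lem:kernel} and \ref{lem:drift}(i),
$$
\Big|\int\varphi\,\dd(\nu_t-\mu_t)\Big|=\Big|\int_0^t\Big(\int\mathscr L_{\nu_s}\varphi\,\dd\nu_s-\int\mathscr L_{\mu_s}\varphi\,\dd\mu_s\Big)\dd s\Big|\le C\sqrt t\,\mathfrak d(t).
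$$
This proves \eqref{eq:gain}.

The Fokker--Planck equation for $\nu$ can be rewritten with the diffusion coefficient of $\mu$:
\begin{gather*}
\partial_t\nu_t=\Delta(D_{\mu_t}\nu_t)-\mathrm{div}\big((b_{\mu_t}+\mathbf r_t)\nu_t\big),\\
\mathbf r_t=b_{\nu_t}-b_{\mu_t}+\nabla(D_{\mu_t}-D_{\nu_t})+(D_{\mu_t}-D_{\nu_t})\frac{\nabla\nu_t}{\nu_t}.
\end{gather*}
Since $\nabla\phi$ is bounded, $|\nabla(D_{\mu_t}-D_{\nu_t})|\le C\mathfrak d(t)$ almost everywhere. Lemma \ref{lem:drift}(i), \eqref{eq:gain} and \eqref{eq:regular} then give
$$
\int|\mathbf r_t|^2\,\dd\nu_t\le C\big(1+t\ell(t)^2\big)\mathfrak d(t)^2,
$$
and the right-hand side is integrable on $[0,T]$.

We use two known results. First, a narrowly continuous probability solution of a Fokker--Planck equation whose coefficients are in $L^1(\nu_t\,\dd t)$ is the curve of marginals of a solution of the associated martingale problem \cite[Theorem 2.5]{Tr}. Second, the martingale problem is well posed if the diffusion matrix is bounded, continuous and uniformly elliptic and the drift is measurable with linear growth \cite[Chapters 7 and 10]{SV}.

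The first result gives a diffusion with generator $\mathscr L_{\mu_t}+\mathbf r_t\cdot\nabla$ and marginals $\nu_t$. By the second, the diffusion with generator $\mathscr L_{\mu_t}$ and initial law $\mu_0$ is unique in law, and its marginals are $\mu_t$. Apply Girsanov's theorem up to the time at which $\int|\mathbf r_s|^2\,\dd s$ reaches $n$ along the path, and let $n\to\infty$. This yields the entropy inequality
$$
H(\nu_t|\mu_t)\le C\int_0^t\!\!\int|\mathbf r_s|^2\,\dd\nu_s\,\dd s;
$$
compare \cite{BRS}. On the other hand, by the Cauchy--Schwarz inequality and the bound on second moments,
$$
\Big(\int(1+|x|)\,|\nu_t-\mu_t|(\dd x)\Big)^2\le C\int\big(\sqrt{\dd\nu_t}-\sqrt{\dd\mu_t}\big)^2\le CH(\nu_t|\mu_t).
$$
Thus $\mathfrak d(t)^2\le C\int_0^t(1+s\ell(s)^2)\mathfrak d(s)^2\,\dd s$, and Gronwall's lemma gives $\mu=\nu$. Every solution of \eqref{eq:limit} therefore solves \eqref{eq:frozen}, which is pathwise unique and hence also unique in law.

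\medskip
\noindent\textbf{Step 3: Convergence.}
If $\Delta_\e\to0$, all subsequential limits in Step 1 equal $X$, so the whole family converges. Suppose only that $\rho_0^\e\Rightarrow\rho_0$. By Skorokhod's theorem and \eqref{eq:initial}, along any sequence the initial data can be realized on one space with $\Delta_\e\to0$. Solving \eqref{eq:linear} on that space does not change $\Law(X^\e)$, and the last assertion follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
The curve $\rho_t=\Law(X_t)$ is regular by the previous proof. We apply Proposition \ref{prop:comparison} with $\nu=\rho$ and $\bar X=X$.

The variable $(1+\iota X_T^*)e^{C\iota X_T^*}$ belongs to $L^4$. This is trivial if $\iota=0$. If $\iota=1$, then \textbf{(H3)}(c) holds, and we use $X_T^*\le C(1+|X_0|+\sup_t|\int_0^tR_s(X_s)\,\dd B_s|)$, where the supremum has Gaussian tails. H\"older's inequality therefore gives
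\begin{equation}\label{eq:weighted}
\E\big[(1+\iota X_T^*)(Z-X)_t^*\big]\le C\big(\Delta_\e+\delta+[w_\e]_t\big).
\end{equation}
By Lemma \ref{lem:drift}(iii) and the identity $X^\e=Z-\delta\Xi$,
$$
w_\e(t)\le C\,\E\big[(1+\iota|X_t|)|X_t^\e-X_t|\big]\le C\big(\Delta_\e+\delta+[w_\e]_t\big).
$$
Square this inequality and apply Gronwall's lemma with the integrable weight $s^{-1/2}$. We get $\sup_tw_\e(t)\le C(\Delta_\e+\delta)$. Then \eqref{eq:weighted} gives $\E(Z-X)_T^*\le C(\Delta_\e+\delta)$.

By \eqref{eq:Z} and \eqref{eq:small},
$$
\big|Z_t-X_t^\e-\delta R_t(X_t^\e)Y_t^\e\big|\le C\delta+C\delta\,w_\e(t)|Y_t^\e|.
$$
Since $\delta\|(Y^\e)_T^*\|_2\le C$, this proves \eqref{eq:rate-corrected}. The estimates \eqref{eq:rate-sup} and \eqref{eq:rate-fixed} follow from \eqref{eq:rate-corrected} and Proposition \ref{prop:moments}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
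Let $h=\theta\e$ with $0<\theta\le1$. Put $\xi=X_{t-h}^\e-X_{t-h}$ and $M=\sigma\int_{t-h}^tR_{\rho_s}(X_s)\,\dd B_s$. Since $\E|M|^2\ge ch$ and $\E|M|^4\le Ch^2$, we have $\E|M|\ge c\sqrt h$. Since $\E[M\mid\mathcal F_{t-h}]=0$, we have $\E|\xi|\le\E|\xi-M|$, and so $\E|M|\le2\E|\xi-M|$. Consequently
$$
\E|X_t^\e-X_t|\ge\E|\xi-M|-\int_{t-h}^t\E\big[\delta^{-1}|Y_s^\e|+|b_{\rho_s}(X_s)|\big]\dd s\ge(c\sqrt\theta-C\theta)\delta .
$$
A small fixed $\theta$ gives the lower bound.

For \eqref{eq:exact}, set $\Lambda_t=\lambda_{\rho_t}(X_t)$. By Theorem \ref{thm:limit}, $\Lambda_t^\e\to\Lambda_t$ and $R_{\rho_t}(X_t^\e)\to1/\Lambda_t$, uniformly in $t$ and in probability. These processes are bounded, so the suprema of the differences also tend to zero in $L^2$. By \eqref{eq:rate-corrected}, Proposition \ref{prop:moments} and the Cauchy--Schwarz inequality,
$$
\E\sup_{t\le T}\big|X_t^\e-X_t+\delta N_t/\Lambda_t\big|\le C(\Delta_\e+\delta)+o(\delta L_\e)=o(\delta L_\e).
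$$
Lemma \ref{lem:OU} now gives \eqref{eq:exact}.
\end{proof}

\appendix

\section{Estimates of the kernel and of the drift}

On bounded Borel functions, $\|P_\rho h\|_\infty\le\frac{\|\phi\|_\infty}{1+\|\phi\|_\infty}\|h\|_\infty$. So $(I-P_\rho)^{-1}$ is bounded uniformly in $\rho$, as observed in \cite{HLW}. Define
\begin{align*}
\kappa_\rho(x,\cdot)&=(I-P_\rho)^{-1}\big[R_\rho(x)\phi(x-\cdot)R_\rho\big],\\
\vartheta_\rho(x,x')&=R_\rho(x')\int\nabla\phi(x'-z)\big[\kappa_\rho(x,z)-\kappa_\rho(x,x')\big]\rho(\dd z).
\end{align*}

\begin{lemma}\label{lem:kernel}
The kernel $\kappa_\rho$ is symmetric and satisfies \eqref{eq:inverse}, \eqref{eq:resolvent} and $\|\kappa_\rho\|_{\BL}\le C$. Moreover,
\begin{equation}\label{eq:kernel-stab}
\|R_\rho-R_\nu\|_\infty+\|\kappa_\rho-\kappa_\nu\|_\infty\le C\min\big\{\W(\rho,\nu),\,|\rho-\nu|(\R^d)\big\}.
\end{equation}
For every $x$ and almost every $x'$,
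\begin{equation}\label{eq:grad-kappa}
\nabla_{x'}\kappa_\rho(x,x')=-R_\rho(x)R_\rho(x')\nabla\phi(x-x')+\vartheta_\rho(x,x').
\end{equation}
Finally,
\begin{equation}\label{eq:Qbar}
\Qb_\rho=-\mathfrak H_\rho+\int\vartheta_\rho(\cdot,x')J_\rho(x')\rho(\dd x')=J_\rho\nabla R_\rho+\int\nabla_{x'}\kappa_\rho(\cdot,x')J_\rho(x')\rho(\dd x'),
\end{equation}
where the second equality holds when $\rho$ has a density.
\end{lemma}

\begin{proof}
By the Neumann series, $\kappa_\rho(x,x')$ is the sum over $n\ge1$ of
$$
\int\prod_{j=0}^{n-1}\phi(x_j-x_{j+1})\prod_{j=0}^nR_\rho(x_j)\,\rho(\dd x_1)\cdots\rho(\dd x_{n-1}),\qquad x_0=x,\quad x_n=x'.
$$
This gives symmetry and \eqref{eq:inverse}. Identity \eqref{eq:resolvent} restates the definition. It shows that the bounded kernel $\kappa_\rho$ is Lipschitz in $x'$, and hence in both variables. Differentiating it gives \eqref{eq:grad-kappa}.

The bound on $R_\rho-R_\nu$ is immediate. Next,
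$$
(I-P_\rho)(\kappa_\rho-\kappa_\nu)(x,\cdot)=\phi(x-\cdot)\big[R_\rho(x)R_\rho-R_\nu(x)R_\nu\big]+(P_\rho-P_\nu)\kappa_\nu(x,\cdot).
$$
Since $\|\kappa_\nu\|_{\BL}\le C$, the right-hand side obeys the bound in \eqref{eq:kernel-stab}, and so does $\kappa_\rho-\kappa_\nu$.

By \eqref{eq:inverse}, $\Qb_\rho=-\mathfrak H_\rho-\int\kappa_\rho(\cdot,z)\lambda_\rho(z)\mathfrak H_\rho(z)\rho(\dd z)$. Inserting the definition of $\mathfrak H_\rho$ and using that $\nabla\phi$ is odd gives the first equality in \eqref{eq:Qbar}. The second follows from \eqref{eq:grad-kappa}.
\end{proof}

\begin{lemma}\label{lem:drift}
The following estimates hold, with constants depending on $\rho$ and $\nu$ only through a bound on their first moments. The number $\iota$ is as in Section \ref{sec:comparison}.
\begin{enumerate}
\item[(i)] $|b_\rho(x)|\le C(1+|x|)$ and $|b_\rho(x)-b_\nu(x)|\le C(1+|x|)\int(1+|z|)\,|\rho-\nu|(\dd z)$.
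\item[(ii)] If $\|\nabla\rho\|_{L^1}\le m$ with $m\ge1$, then $\|\vartheta_\rho\|_{\BL}\le Cm$ and
$$|b_\rho(x)-b_\rho(x')|\le C(m+\iota|x'|)|x-x'|.$$
\item[(iii)] $|\kappa_\rho(z,x)G_\rho(x)-\kappa_\rho(z,x')G_\rho(x')|\le C(1+|z|+\iota|x'|)|x-x'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:inverse} and \eqref{eq:Qbar},
\begin{equation}\label{eq:b}
b_\rho=-R_\rho G_\rho-\mathfrak H_\rho+\int\big[\vartheta_\rho(\cdot,z)J_\rho(z)-\kappa_\rho(\cdot,z)G_\rho(z)\big]\rho(\dd z).
\end{equation}
Part (i) follows term by term from \eqref{eq:kernel-stab}, the boundedness of $\nabla\phi$ and the linear growth of $\nabla K$.

We prove (iii) together with
\begin{equation}\label{eq:RG}
|R_\rho G_\rho(x)-R_\rho G_\rho(x')|\le C(1+\iota|x'|)|x-x'|.
\end{equation}
For any bounded Lipschitz $h$, we have $|hG_\rho(x)-hG_\rho(x')|\le C\|h\|_{\BL}(1+|G_\rho(x')|)|x-x'|$. This settles the case $\iota=1$ and the case \textbf{(H3)}(a). Under \textbf{(H3)}(b) we have $(1+|x|)|\nabla\phi(x-z)|\le C(1+|z|)$. By \eqref{eq:grad-kappa}, for almost every $x$,
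$$
(1+|x|)|\nabla R_\rho(x)|\le C,\qquad (1+|x|)|\nabla_x\kappa_\rho(z,x)|\le C(1+|z|).
$$
The product rule gives both estimates in this case.

For (ii), move the derivative onto the density. For bounded Lipschitz $h$,
$$
\mathrm{Lip}\big(\nabla\phi*(h\rho)\big)\le\|\nabla\phi\|_\infty\|\nabla(h\rho)\|_{L^1}\le Cm\|h\|_{\BL}.
$$
Taking $h=1$, $h=R_\rho J_\rho$ and $h=\kappa_\rho(x,\cdot)$ gives $\|\mathfrak H_\rho\|_{\BL}+\|\vartheta_\rho\|_{\BL}\le Cm$. The bound on $b_\rho$ follows from \eqref{eq:b} and \eqref{eq:RG}.
\end{proof}

\section{Maxima of the fast Ornstein--Uhlenbeck process}

\begin{lemma}\label{lem:OU}
Let $N$ solve \eqref{eq:N}, where $\Lambda^\e$ is any continuous adapted process with values in $[1,1+\|\phi\|_\infty]$. Then $\|N_T^*\|_2\le CL_\e$. If $(\Lambda^\e-\Lambda)_T^*\to0$ in probability for a continuous process $\Lambda$, then
$$
L_\e^{-1}\sup_{t\le T}\frac{|N_t|}{\Lambda_t}\longrightarrow\sigma\max_{t\le T}\Lambda_t^{-3/2}\qquad\text{in }L^1(\Omega).
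$$
\end{lemma}

\begin{proof}
Let $O$ be the stationary centered Gaussian process in $\R^d$ with covariance $e^{-|t-s|}I_d$. Its supremum over a unit interval has Gaussian tails, so a union bound gives $\|O_r^*\|_2\le C\sqrt{\log(e+r)}$. For $d=1$ it is classical that $O_r^*/\sqrt{2\log r}\to1$ almost surely as $r\to\infty$ \cite{Pi}. The same holds for every $d$, by projecting on finite nets of the unit sphere.

For a constant $a\ge1$, let $N^a$ solve \eqref{eq:N} with $\Lambda^\e\equiv a$. It has the law of $\sigma(2a)^{-1/2}(O_{at/\e}-e^{-at/\e}O_0)$. Hence, for every interval $I\subset[0,T]$ of positive length,
\begin{equation}\label{eq:OU-max}
\|(N^a)_T^*\|_2\le C_aL_\e,\qquad L_\e^{-1}\sup_{t\in I}|N_t^a|\to\sigma a^{-1/2}\quad\text{in probability}.
\end{equation}
Variation of constants gives the pathwise bound
\begin{equation}\label{eq:OU-compare}
|N_t-N_t^a|\le\e^{-1}\int_0^te^{-(t-s)/\e}|\Lambda_s^\e-a|\,|N_s^a|\,\dd s .
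\end{equation}
With $a=1$, this proves the first assertion.

Divide $[0,T]$ into $n$ equal intervals $I$, with left endpoints $t_I$. Let $a_I$ be a point nearest to $\Lambda_{t_I}$ in the finite grid $n^{-1}\mathbb Z\cap[1,1+\|\phi\|_\infty]$. Put
$$
\omega_n=n^{-1}+\sup_{|s-t|\le T/n}|\Lambda_s-\Lambda_t|.
$$
The convergence in \eqref{eq:OU-max} holds simultaneously for finitely many pairs $(I,a)$, so it applies to the random values $a_I$. Let $t\in I$ and take $a=a_I$ in \eqref{eq:OU-compare}. The times $s<t-T/n$ have total weight at most $e^{-T/(n\e)}$. For the other times, $|\Lambda_s^\e-a_I|\le\omega_n+(\Lambda^\e-\Lambda)_T^*$. It follows that
$$
\Big|L_\e^{-1}\sup_{t\in I}\frac{|N_t|}{\Lambda_t}-\sigma\max_{t\in I}\Lambda_t^{-3/2}\Big|\le C\omega_n+o(1),
$$
where $o(1)\to0$ in probability as $\e\to0$ with $n$ fixed. Take the maximum over $I$, let $\e\to0$, and then let $n\to\infty$. This gives convergence in probability, and the $L^2$ bound upgrades it to convergence in $L^1$.
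\end{proof}

\end{document}
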